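\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Orbit-equivalence of infinite primitive groups:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Lockett and Macpherson proved that a closed permutation group of infinite degree which is primitive but not 2-transitive has no proper closed subgroup with the same orbits on finite sets. A short self-contained proof is given, by counting outneighbours in an invariant digraph and applying inclusion--exclusion.
\end{abstract}

\section{Introduction}

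Throughout, $X$ is an infinite set, of any cardinality, and permutations act on the right. Subgroups $G,H$ of $\Sym(X)$ are called {\em orbit-equivalent} when each finite subset of $X$ has the same orbit under $H$ as under $G$. The group $H$ is {\em closed} if it contains every permutation which, on each finite subset of $X$, agrees with some element of $H$. Our purpose is to give a simpler proof of the following theorem of Lockett and Macpherson \cite[Theorem 1.1]{lm}.

\begin{thm}\label{main}
Suppose that $H\leq G\leq\Sym(X)$ are closed and orbit-equivalent. If $G$ is primitive and is not 2-transitive, then $H=G$.
\end{thm}

Primitivity alone would not suffice, as is shown by $\Aut(\mathbb{Q},<)$ and $\Sym(\mathbb{Q})$.

The theorem has a background both in finite group theory and in model theory. In finite degree, Cameron, Neumann and Saxl \cite{cns} showed that almost all primitive groups, other than the symmetric and alternating groups, have a regular orbit on subsets, and Seress \cite{seress} determined the orbit-equivalent primitive pairs. In infinite degree the problem arose from work on set-homogeneous graphs and digraphs \cite{dgms,gmpr}. Related results, on groups with the same orbits on all subsets, can be found in \cite{istw}.

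The only earlier proof of Theorem~\ref{main} known to us is that in \cite{lm}, which develops a method of Droste, Giraudet, Macpherson and Sauer \cite[Proposition 6.1]{dgms}. It shows that $G$ acts {\em locally rigidly}: every finite set $U$ lies in a finite set $V$ whose setwise stabiliser $G_{\{V\}}$ fixes each point of $U$. The set $V$ is built from mutually indiscernible sets, supplied by Ramsey's Theorem, with one construction for graphs and another for tournaments. Much of the work goes into preventing a point of $U$ from being moved to one of the added points.

We keep from \cite{dgms,lm} the idea of adding many similar points to tell two given points apart. However, we allow old and new points to be interchanged, and afterwards remove the new points by Lemma~\ref{cancel} below. As a result we need neither Ramsey's Theorem nor any rigidity, and graphs and tournaments are handled together.

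\begin{defn}
Let $H\leq G\leq \Sym(X)$, and let $c$ be a {\em colouring} of $X$, that is, any function with domain $X$. For finite $A\subset X$ put $A_c:=\{(a,c(a)):a\in A\}$. Permutations act on such coloured sets through the first coordinate, so $A_c^g=\{(a^g,c(a)):a\in A\}$. We say that $A$ is {\em $c$-good} if $A_c$ has the same orbit under $H$ as under $G$.
\end{defn}

The colouring is not required to be invariant under either group. If $c$ is constant, orbit-equivalence says that all finite sets are $c$-good. At the other extreme, if $A$ is $c$-good and $c$ is injective on $A$, then every element of $G$ agrees on $A$ with an element of $H$. We shall pass from the first situation to the second by splitting colours.

The next lemma is a variant of the counting arguments of Kelly \cite{kelly} and Pouzet \cite{pouzet}, familiar in reconstruction theory, which recover small substructures from larger ones.

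\begin{lem}\label{cancel}
Let $H\leq G\leq\Sym(X)$, let $c$ be a colouring of $X$, and let $A,P$ be disjoint finite subsets of $X$. If $B\cup P$ is $c$-good for every $B\subseteq A$, then $A$ is $c$-good.
\end{lem}

\begin{proof}
Fix $g\in G$. Let $\Omega$ be the $H$-orbit of $A_c$, with indicator function $1_\Omega$, and for finite $D\subset X$ put $f(D):=1_\Omega(D_c)-1_\Omega(D_c^g)$. If $W$ is $c$-good, then some element of $H$ takes $W_c$ to $W_c^g$, so these two sets have equally many subsets belonging to $\Omega$; that is, $\sum_{D\subseteq W}f(D)=0$. Hence
$$0=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\sum_{D\subseteq B\cup P}f(D)
=\sum_{A\subseteq D\subseteq A\cup P}f(D)=f(A).$$
Here the second equality is inclusion--exclusion, and the third holds because $f(D)=0$ unless $|D|=|A|$. Since $A_c\in\Omega$, it follows that $A_c^g\in\Omega$.
\end{proof}

Our digraphs have no loops, but may have arcs in both directions between two vertices. We write $\Gamma^+(x)$ and $\Gamma^-(x)$ for the sets of outneighbours and inneighbours of $x$ in a digraph $\Gamma$, and call $\Gamma$ {\em separating} if the symmetric difference $\Gamma^+(x)\triangle\Gamma^+(y)$ is infinite whenever $x\neq y$.

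In Section 2 we find a separating digraph preserved by the group $G$ of Theorem~\ref{main}, and in Section 3 we use it to prove the theorem. Section 4 records the bound given by the proof, and an example concerning local rigidity.

\section{$G$ primitive but not $2$-transitive}

The following is a directed form of \cite[Lemma 2.2]{lm}. We adapt the argument given there, which is credited in \cite{lm} to earlier work of Macpherson.

\begin{prop}\label{digraph}
If $G\leq\Sym(X)$ is primitive and is not 2-transitive, then $G$ preserves a separating digraph on $X$.
\end{prop}

\begin{proof}
For any $G$-invariant digraph $\Gamma$, the condition `$\Gamma^+(x)\triangle\Gamma^+(y)$ is finite' defines a $G$-invariant equivalence relation. So by primitivity it is enough to find such a $\Gamma$ in which this condition fails for one pair.

Fix $x\in X$. There are at least two $G$-orbits on ordered pairs of distinct points. Viewed as digraphs, they give disjoint sets of inneighbours of $x$, so we can choose one, $\Delta$ say, with $X\setminus\Delta^-(x)$ infinite.

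Suppose first that $\Delta^+(x)$ is infinite. If $\Delta^+(x)\setminus\Delta^+(z)$ is infinite for some $z$, take $\Gamma=\Delta$. Otherwise, for each finite $Z\subset X\setminus\Delta^-(x)$ there is $y\in\Delta^+(x)\cap\bigcap_{z\in Z}\Delta^+(z)$, and then $Z\subseteq\Delta^-(y)\setminus\Delta^-(x)$. The stabiliser $G_x$ is transitive on $\Delta^+(x)$, so $|\Delta^-(y)\setminus\Delta^-(x)|$ is the same for all $y\in\Delta^+(x)$, and is therefore infinite. Thus we may take $\Gamma$ to be $\Delta$ with its arcs reversed.

Suppose now that $\Delta^+(x)$ is finite. Let $d(u,v)$ be the directed distance from $u$ to $v$ in $\Delta$, and put $F(u):=\{v:d(u,v)<\infty\}$. The set $F(x)$ is infinite. Indeed, for $u\in F(x)$ we have $F(u)\subseteq F(x)$ and $|F(u)|=|F(x)|$; so if $F(x)$ were finite it would be a class, of size at least two, of the invariant equivalence relation $F(u)=F(v)$, contrary to primitivity. For each $z\in F(x)\setminus\{x\}$ there is $y\in\Delta^+(x)$ with $d(y,z)=d(x,z)-1$, and some one $y$ serves for infinitely many $z$. Thus we may take as the arcs of $\Gamma$ the pairs $(u,v)$ with $d(u,v)$ finite and odd.
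\end{proof}

\section{$G$ preserving a separating digraph}

It remains to establish the following, in which $G$ need not even be transitive.

\begin{prop}\label{dense}
Let $H\leq G\leq\Sym(X)$ be orbit-equivalent, and suppose that $G$ preserves a separating digraph $\Gamma$ on $X$. Then for each finite $U\subset X$, every element of $G$ agrees on $U$ with an element of $H$.
\end{prop}

We say that a set {\em splits} two points if it contains exactly one of them. The next lemma splits a given pair by a set which can be recognised, from outdegrees, in each of the sets to which Lemma~\ref{cancel} refers.

\begin{lem}\label{split}
Let $G,\Gamma$ be as in Proposition~\ref{dense}, and let $x,y$ be distinct points of a finite set $V\subset X$. Then there are a set $P\subset X\setminus V$ of size $2|V|$, and a set $C$ splitting $x,y$, such that $C\cap W$ is $G_{\{W\}}$-invariant whenever $P\subseteq W\subseteq V\cup P$.
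\end{lem}

\begin{proof}
Put $n:=|V|$. By symmetry we may assume that $\Gamma^+(x)\setminus\Gamma^+(y)$ is infinite. By the Pigeonhole Principle it has a subset $P$ of size $2n$, disjoint from $V$, whose members all have the same outneighbours in $V$ and all have the same inneighbours in $V$. In particular, each point of $V$ has either $0$ or $2n$ outneighbours in $P$. Define
$$C:=\{v\in V\cup P:|\Gamma^+(v)\cap P|\geq n\},$$
so that $x\in C$ and $y\notin C$.

Let $W=B\cup P$ with $B\subseteq V$. All points of $P$ have the same number $t$ of outneighbours in $B$, where $0\leq t\leq n$. The lemma follows once we check that
$$C\cap W=\{w\in W:|\Gamma^+(w)\cap W|\geq n+t\},$$
since the right-hand side is $G_{\{W\}}$-invariant. For $w\in P$ we have $|\Gamma^+(w)\cap W|=|\Gamma^+(w)\cap P|+t$, so the two sides agree on $P$. They also agree on $B$: a point of $B\cap C$ has at least $2n\geq n+t$ outneighbours in $W$, while a point of $B\setminus C$ has at most $n-1$.
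\end{proof}

\begin{proof}[Proof of Proposition~\ref{dense}]
Put $V_0:=U$. For $i=1,2,\ldots$, as long as some two distinct points of $U$ are split by none of $C_1,\ldots,C_{i-1}$, apply Lemma~\ref{split} to these points and $V_{i-1}$ to obtain sets $P_i,C_i$, and put $V_i:=V_{i-1}\cup P_i$. As $U$ is finite, this stops at some $V_r$. For $0\leq i\leq r$, define a colouring of $X$ by
$$c_i(v):=\{j: i<j\leq r \mbox{ and } v\in C_j\}.$$
Then $c_r$ is constant, and $c_0$ is injective on $U$. So it suffices to prove the following claim, and take $i=0$.

\medskip

{\em Claim.} For $0\leq i\leq r$, every subset of $V_i$ is $c_i$-good.

\medskip

{\em Proof of Claim.} We use downward induction. The case $i=r$ holds by orbit-equivalence. Assume the claim for some $i\geq1$, and let $P_i\subseteq W\subseteq V_i$. Given $g\in G$, there is $h\in H$ such that $gh^{-1}$ fixes $W_{c_i}$. Then $gh^{-1}\in G_{\{W\}}$, so by Lemma~\ref{split} it preserves $C_i\cap W$, and hence fixes $W_{c_{i-1}}$. Thus every such $W$ is $c_{i-1}$-good. By Lemma~\ref{cancel} with $P=P_i$, so is every subset $A$ of $V_{i-1}$.
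\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{digraph} and \ref{dense}, any $g\in G$ agrees on each finite set with an element of $H$. As $H$ is closed, $g\in H$.
\end{proof}

\section{Further remarks}

In the proof of Proposition~\ref{dense}, orbit-equivalence was applied only to subsets of $V_r$, and $|V_r|=3^r|U|$. Each $C_i$ properly refines the partition of $U$ determined by its predecessors, so $r\leq|U|-1$ if $U$ is non-empty. We have therefore also proved the following.

\begin{thm}\label{bound}
Let $H\leq G\leq\Sym(X)$, where $G$ is primitive and is not 2-transitive, and let $n\geq 1$. If the orbits of $G$ and $H$ agree on subsets of size at most $3^{n-1}n$, then they agree on $n$-tuples.
\end{thm}

This improves the bound $n+2^{n^2-n+2}-2$ of \cite[Theorem 4.1]{lm}. For groups which are not transitive on 2-subsets, however, \cite[Remark 2.4]{lm} gives the bound $O(n^8)$, which is better for large $n$.

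Our argument bypasses the rigidity results of \cite{lm}, and does not reprove them. In fact a separating graph need not itself be locally rigid. (A graph is {\em locally rigid} if each finite vertex set $U$ lies in a finite induced subgraph all of whose automorphisms fix $U$ pointwise.) For an example, take as vertices the rationals $q\leq 0$, choose a dense and codense subset $D$ of these, and for $x<y$ join $x$ to $y$ exactly when $x\in D$. If $x<y$, there are infinitely many $z$ between $x$ and $y$ such that $D$ splits $x,z$, and each such $z$ is adjacent to just one of $x,y$. So the graph is separating. But in any finite induced subgraph containing $\{-1,0\}$, the transposition of the two greatest vertices is an automorphism which moves $0$. This disproves \cite[Conjecture 4.5]{lm}, and shows that the auxiliary partial order in \cite[Lemma 2.3]{lm} cannot be omitted.

\begin{thebibliography}{9}

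\bibitem{cns} P.\ J.\ Cameron, P.\ M.\ Neumann, J.\ Saxl, `On groups with no regular orbits on the set of subsets', {\em Arch.\ Math.} 43 (1984), 295--296.

\bibitem{dgms} M.\ Droste, M.\ Giraudet, H.\ D.\ Macpherson, N.\ Sauer, `Set-homogeneous graphs', {\em J.\ Combin.\ Theory Ser.\ B} 62 (1994), 63--95.

\bibitem{gmpr} R.\ Gray, H.\ D.\ Macpherson, C.\ E.\ Praeger, G.\ F.\ Royle, `Set-homogeneous directed graphs', arXiv:1011.4216.

\bibitem{istw} W.\ Imrich, S.\ M.\ Smith, T.\ W.\ Tucker, M.\ E.\ Watkins, `Infinite motion and 2-distinguishability of graphs and groups', arXiv:1304.6436.

\bibitem{kelly} P.\ J.\ Kelly, `A congruence theorem for trees', {\em Pacific J.\ Math.} 7 (1957), 961--968.

\bibitem{lm} D.\ C.\ Lockett, H.\ D.\ Macpherson, `Orbit-equivalent infinite permutation groups', arXiv:1207.2649. Statement numbers refer to the arXiv text.

\bibitem{pouzet} M.\ Pouzet, `Application d'une propri\'et\'e combinatoire des parties d'un ensemble aux groupes et aux relations', {\em Math.\ Z.} 150 (1976), 117--134.

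\bibitem{seress} \'A.\ Seress, `Primitive groups with no regular orbits on the set of subsets', {\em Bull.\ London Math.\ Soc.} 29 (1997), 697--704.

\end{thebibliography}

\end{document}
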